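\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}

\title{{\large\textbf{ON DIHEDRAL FLOWS IN EMBEDDED GRAPHS WITH BRIDGES}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.} Let $\Gamma$ be a graph embedded in an orientable surface, with no plane-sided bridge. Litjens showed that if some plane part of $\Gamma$ is attached to the rest by an odd number of bridges, then $\Gamma$ has a nowhere-identity $D_6$-flow but no nowhere-identity dihedral $3$-flow. His proof takes the $D_6$-flow from DeVos's existence theorem for nonabelian flows. We give a short, self-contained proof, in which the flow is built by one induction over vertex sets. The key fact is that in a $3$-connected cubic graph with an embedding of positive genus, every edge lies on a cycle with a chord that joins its two sides. We also correct the wording of the hypothesis in Litjens's theorem.}\\

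\noindent\textbf{Key words:} embedded graph, cubic graph, bridge, dihedral group, nonabelian flow\\
\noindent\textbf{MSC 2010:} 05C10, 05C21, 05C38

\section{Introduction}

By a theorem of Tutte \cite{tutte49}, a graph has a nowhere-zero $\Z_n$-flow exactly when it has an integer flow with values in $\{\pm1,\dots,\pm(n-1)\}$. Once a graph is embedded in an orientable surface, the edges at each vertex are cyclically ordered, and Kirchhoff's law makes sense in nonabelian groups as well. One may then look for a nonabelian version of Tutte's theorem.

The dihedral groups offer a natural candidate. Let $\D$ be the infinite dihedral group, generated by
\[
r=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad s=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
and let $\Pi_n:\D\to D_{2n}=\D/\langle r^n\rangle$ be the quotient map. In either group, the elements $r^a$ are the \textit{rotations} and the elements $r^as$ are the \textit{reflections}. A \textit{dihedral $n$-flow} is a $\D$-flow all of whose values are of the form $r^a$ or $r^as$ with $|a|<n$. Goodall, Krajewski, Regts and Vena \cite{goodall16} raised the question whether, for every embedded graph $\Gamma$,
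\begin{equation}\label{eq:question}
\Gamma\textit{ has a nowhere-identity $D_{2n}$-flow}\iff\Gamma\textit{ has a nowhere-identity dihedral $n$-flow.}
\end{equation}
Litjens \cite{litjens} answered this in the negative by means of the following theorem. A bridge is \textit{plane-sided} if at least one of the two components left by its deletion has genus zero, and $\delta(X)$ denotes the set of edges with exactly one end in $X$.

\begin{theorem}\label{thm:main}
Let $\Gamma=(V,E)$ be an embedded graph with no plane-sided bridge. Suppose that for some $X\subseteq V$ the induced subgraph $\Gamma[X]$ is plane and $\delta(X)$ consists of an odd number of bridges. Then $\Gamma$ has a nowhere-identity $D_6$-flow, but it has no nowhere-identity dihedral $3$-flow, and not even a nowhere-identity dihedral $4$-flow.
\end{theorem}

\noindent This is Theorem 3.4 of \cite{litjens}, together with the remark following it. There the hypothesis is first derived in the form above, and then reworded as a condition on a set $B$ of bridges. The two forms are treated as equivalent, but they are not: with the reworded hypothesis taken literally, the nonexistence claim is false (Section~\ref{sec:wording}). The existence claim is proved here under both readings.

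The difficult half of Theorem~\ref{thm:main} is the existence of the $D_6$-flow. In \cite{litjens} it is quoted from DeVos's thesis \cite[Thm.\ 6.0.7]{devos00}, where it is shown that for a finite group $G$ with $|[G,G]|>2$, every embedded graph without a plane-sided bridge has a nowhere-identity $G$-flow. Our purpose is to do without this theorem. We use only Menger's theorem and elementary facts about rotation systems. In particular, we do not use the $6$-flow theorem or any other existence theorem for flows.

The idea is as follows. If a cycle of a cubic graph is to carry reflections, then the rotations entering it must satisfy a single equation in $\Z_3$. This equation can be solved as soon as it has two nonzero terms whose signs can be chosen independently. Each edge that leaves the part of the graph under construction provides such a term. Since $\Gamma$ has a bridge, we can arrange that there is always at least one such edge. When there is only one, the second term comes from a chord joining the two sides of the cycle. So the whole problem is to find that chord.

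Several ingredients are borrowed. Deleting a cycle through two boundary edges is Seymour's method for $6$-flows \cite{seymour81}, and we follow the version of DeVos and Nurse \cite{devosnurse}, including their change of sign across a bridge. Lemma~\ref{lem:reroute} is Tutte's rerouting argument for nonseparating paths \cite{tutte63}. Lemma~\ref{lem:plane} is a variant of \cite[Lemma 3.2]{litjens} and of a theorem of van Gent and Lenstra \cite{gent}. The parity argument of Section~\ref{sec:obstruction} is essentially that of Litjens. We have not met the chord result, Proposition~\ref{prop:chord}, elsewhere. However, we know DeVos's theorem only through its statement in \cite[Thm.\ 5.13]{goodall16}, and cannot rule out an overlap with his proof.

Section~\ref{sec:def} fixes terminology. The nonexistence half of Theorem~\ref{thm:main} is proved in Section~\ref{sec:neg}, and the existence half in Section~\ref{sec:pos}. Section~\ref{sec:further} contains a question.

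\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite and may have loops and parallel edges. For background on embeddings we refer to \cite{mohar01}.

\subsection{Graph embeddings and flows}

An \textit{embedded graph} is a connected graph with a cyclic order of the edge ends at each vertex. It determines a cellular embedding in a closed orientable surface, whose genus we call the \textit{genus} of the graph. Subgraphs inherit the cyclic orders, and are \textit{plane} if all their components have genus zero. The genus is unchanged by contracting an edge that is not a loop, by subdividing an edge, and by deleting a vertex of degree one. A graph with one vertex is plane if and only if no two loops \textit{interlace}, that is, have their ends in the cyclic order $e,e',e,e'$.

A \textit{labeling} $f$ with values in a group $G$ assigns an element of $G$ to each directed edge, in such a way that the two directions of an edge receive inverse elements. For a vertex $v$, let $P_f(v)$ be the product, in the cyclic order at $v$, of the values directed towards $v$. It is defined up to conjugation. \textit{Kirchhoff's law} at $v$ is the equation $P_f(v)=1$. A $G$\textit{-flow} is a labeling that satisfies this law at every vertex, and it is \textit{nowhere-identity} if no value equals $1$.

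\begin{lemma}\label{lem:plane}
Let $f$ be a labeling of a connected plane graph with a vertex $w$. If $P_f(v)$ is central in $G$ for every $v\neq w$, then $\prod_v P_f(v)=1$.
\end{lemma}
\begin{proof}
The claim does not depend on where the products start. If an edge joins $w$ to a vertex $v\ne w$, write $P_f(w)=\alpha\gamma$ and $P_f(v)=\gamma^{-1}\beta$, where $\gamma$ is the value of that edge. Contracting the edge merges these two products into $\alpha\beta=P_f(w)P_f(v)$. So we may assume that $w$ is the only vertex. As no two loops interlace, some loop has consecutive ends. Its two factors cancel, so we can delete it and repeat.
\end{proof}

\subsection{Thetas}

Let $C$ be a directed cycle in an embedded cubic graph. At a vertex $v$ of $C$, let $e$ be the entering edge, $e'$ the leaving edge and $h$ the \textit{third edge}. Put
\[
\varepsilon_C(v):=\begin{cases}+1&\text{if the cyclic order at $v$ is $(e\,e'\,h)$,}\\-1&\text{if the cyclic order at $v$ is $(e\,h\,e')$.}\end{cases}
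\]
Thus $\varepsilon_C(v)$ records on which side of $C$ the edge $h$ lies.

A \textit{theta} consists of two \textit{branch vertices} $a,b$ and three internally disjoint $a$--$b$ paths, its \textit{legs}. If the legs occur in opposite cyclic orders at $a$ and $b$, the theta is plane. Otherwise it has genus one, and we call it \textit{twisted}. Equivalently, a theta is twisted if $\varepsilon_C(a)\ne\varepsilon_C(b)$, where $C$ is the cycle formed by any two of its legs.

\begin{lemma}\label{lem:theta}
An embedded cubic graph of positive genus contains a twisted theta.
\end{lemma}
\begin{proof}
After contracting a spanning tree $T$, two loops $e,e'$ interlace. So $T+e+e'$ has genus one, and hence the fundamental cycles of $e$ and $e'$ are not disjoint. As the graph is cubic, they form a theta. The rest of $T+e+e'$ consists of pendant trees, so this theta has genus one.
\end{proof}

\section{Negative results}\label{sec:neg}

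\subsection{The obstruction}\label{sec:obstruction}

Every dihedral $3$-flow is a dihedral $4$-flow, so the nonexistence half of Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:neg}
Let $\Gamma$ be an embedded graph with a nowhere-identity dihedral $4$-flow $f$. If $\Gamma[X]$ is plane and $\delta(X)$ consists of bridges, then $|\delta(X)|$ is even.
\end{theorem}
\begin{proof}
The flow $\Pi_2\circ f$ takes values in an abelian group, so it is trivial on bridges. Hence each bridge has $f$-value $r^{\pm2}$. Under $\Pi_4$ both of these values become $r^2$, a central element of order $2$ in $D_8$. Restrict $\Pi_4\circ f$ to $\Gamma[X]$. The product at a vertex $v\in X$ is then $(r^2)^{k_v}$, where $k_v$ is the number of edges of $\delta(X)$ at $v$. Lemma~\ref{lem:plane}, applied to each component of $\Gamma[X]$, shows that $\sum_v k_v=|\delta(X)|$ is even.
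\end{proof}

\begin{examp}
Take a star with three edges and attach two interlaced loops to each leaf. This graph satisfies the hypotheses of Theorem~\ref{thm:main}, with $X$ consisting of the center. It is the counterexample to (\ref{eq:question}) given in \cite{litjens}.
\end{examp}

\subsection{Sets of bridges}\label{sec:wording}

In \cite[Thm.\ 3.4]{litjens}, the set $X$ is replaced by a set $B$ of bridges such that
\begin{equation}\label{eq:B}
|B|\text{ is odd, and every $e\in B$ is plane-sided in }\Gamma\setminus(B\setminus e).
\end{equation}
In other words, $|B|$ is odd and each edge of $B$ has at least one end in a plane component of $\Gamma\setminus B$. If $X$ is as in Theorem~\ref{thm:main}, then $B=\delta(X)$ satisfies (\ref{eq:B}). Conversely, if $|B|$ is odd and each edge of $B$ has \emph{exactly} one end in a plane component of $\Gamma\setminus B$, then the union $X$ of these components has $\delta(X)=B$. But edges with two such ends cannot be allowed in general.

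\begin{examp}
Take a path $v_0v_1v_2v_3$ and attach two interlaced loops to each of $v_0$ and $v_3$, all four loop ends following the path edge in the order $e,e',e,e'$. No bridge is plane-sided. The set $B$ of the three path edges satisfies (\ref{eq:B}), because $v_1$ and $v_2$ are isolated in $\Gamma\setminus B$. Yet there is a nowhere-identity dihedral $3$-flow. Send $r^2$ along the path from $v_0$ to $v_3$, and give the loops $e,e'$ the values $rs,s$ at $v_0$ and $s,rs$ at $v_3$. The products at these two vertices are $r^{-2}(rs\cdot s)^2=1$ and $r^2(s\cdot rs)^2=1$.
\end{examp}

\section{Positive results}\label{sec:pos}

We first find the chord, and then use it to construct the flow.

\subsection{Twisted thetas with a short leg}

For the next two lemmas, fix a simple $3$-connected embedded cubic graph $\Delta$. For a leg $P$ of a theta $\Theta$ in $\Delta$, let $K(\Theta,P)$ be the set of vertices of those components of $\Delta-V(P)$ that meet $\Theta$. This set is nonempty, since $\Delta$ is simple. Call $P$ \textit{tight} if each of its interior vertices has a neighbor in $K(\Theta,P)$.

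\begin{lemma}\label{lem:reroute}
A leg $P$ that is not tight can be replaced by another path with the same end edges so that $K(\Theta,P)$ strictly grows. Consequently, any leg of a twisted theta can be made tight while keeping its end edges, the other two legs, and the twist.
\end{lemma}
\begin{proof}
Write $K=K(\Theta,P)$. Let $I$ be a maximal subpath of the interior of $P$ with no neighbor in $K$, and let $c,d$ be the vertices of $P$ just before and just after $I$. Since $\Delta-\{c,d\}$ is connected, it contains a path from $I$ to $(V(P)\cup K)\setminus V(I)$. Let $Q$ be a shortest one. All neighbors of $K$ lie in $K\cup(V(P)\setminus V(I))$, so $Q$ avoids $K$ and ends on $P$, say before $c$. Then $c$ is an interior vertex of $P$, and it has a neighbor in $K$ by the maximality of $I$.

Replace the part of $P$ between the ends of $Q$ by $Q$. The new leg avoids $K\cup\{c\}$, so its set contains $K\cup\{c\}$. It has the same end edges as $P$ because $\Delta$ is cubic. In particular, the cyclic orders of the legs at the branch vertices are unchanged.
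\end{proof}

\begin{lemma}\label{lem:slide}
Let $P$ be a tight leg of a twisted theta $\Theta$ with branch vertices $a,b$, and let $p$ be an interior vertex of $P$. Then there is a twisted theta $\Theta'$ that contains $P$ and has a leg $P'\in\{P[a,p],P[p,b]\}$ with $K(\Theta',P')\supsetneq K(\Theta,P)$.
\end{lemma}
\begin{proof}
By tightness, there is a path $Q$ from $p$ to a vertex $z$ of $\Theta-V(P)$ that meets $\Theta$ only in its ends. So $\Theta\cup Q$ is a subdivision of $K_4$ on the vertices $a,b,p,z$. Fix a plane drawing of it, as in Figure~\ref{fig:k4}. Mark each of the four vertices $+$ if its cyclic order in $\Delta$ agrees with the drawing, and $-$ otherwise. Deleting the path between two of them leaves a theta whose branch vertices are the other two. This theta is twisted exactly when its branch vertices have different marks.

Thus $a$ and $b$ have different marks, and by symmetry we may assume that the mark of $p$ differs from that of $a$. Let $\Theta'$ be obtained by deleting the path between $b$ and $z$, and let $P'=P[a,p]$. The graph $\Theta-V(P')$ is connected and contains the vertex $b$ of $\Theta'$. Hence $K(\Theta',P')\supseteq K(\Theta,P)\cup\{b\}$.
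\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,thick]
\coordinate (a) at (-2,0); \coordinate (b) at (2,0);
\coordinate (p) at (0,1.2); \coordinate (z) at (0,0);
\draw (a)--(z)--(b);
\draw (a) to[bend right=35] (b);
\draw[line width=2pt] (a)--(p)--(b);
\draw[dashed] (p)--(z) node[midway,right]{$Q$};
\foreach \v in {a,b,p,z} \fill (\v) circle (3pt);
\node[left=3pt] at (a) {$a$}; \node[right=3pt] at (b) {$b$};
\node[above=3pt] at (p) {$p$}; \node[below=2pt] at (z) {$z$};
\node at (-1.3,0.8) {$P$};
\end{tikzpicture}
\caption{The subdivision $\Theta\cup Q$ of $K_4$}\label{fig:k4}
\end{figure}

\begin{proposition}\label{prop:chord}
Let $g$ be an edge of a simple $3$-connected embedded cubic graph $\Delta$ of positive genus. Then $\Delta$ contains a twisted theta in which $g$ lies on one leg and another leg is a single edge.
\end{proposition}
\begin{proof}
\textit{Every vertex is a branch vertex of some twisted theta.} By Lemma~\ref{lem:theta}, this holds for at least one vertex. Suppose that it holds for $a$, and let $ap$ be an edge. Make the leg that starts with $ap$ tight. Either $p$ is the other branch vertex, or Lemma~\ref{lem:slide} gives a twisted theta with branch vertex $p$. As $\Delta$ is connected, the claim follows.

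Now let $y$ be an end of $g$. Among the twisted thetas $\Theta$ with branch vertex $y$, choose one that maximizes $|K(\Theta,P)|$, where $P$ is the leg starting with $g$. By Lemma~\ref{lem:reroute}, $P$ is tight. Let $b$ be the other end of $P$.

\textit{Suppose that $P\ne g$.} Apply Lemma~\ref{lem:slide} to the neighbor $p$ of $b$ on $P$. By maximality, the leg $P'$ is not $P[y,p]$, so it is the edge $pb$. Since $\Theta'$ contains $P$, it contains $g$, and it is the required theta.

\textit{Suppose that $P=g$.} Let $R$ and $R'$ be the other two legs, and make $R$ tight. The set $K=K(\Theta,R)$ induces a connected subgraph, as $\Theta-V(R)$ is the interior of $R'$. At every vertex of the cycle $C=R+g$, the third edge leads to $K$. Since $\varepsilon_C(y)\ne\varepsilon_C(b)$, some edge $pq$ of $R$ has $\varepsilon_C(p)\ne\varepsilon_C(q)$. Join $p$ to $q$ by a path through $K$. Together with $C$, this path forms a twisted theta that contains $g$ and has the edge $pq$ as a leg.
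\end{proof}

To allow edge cuts of size two, we let a plane piece play the role of the single edge. Let $\Delta$ be a bridgeless embedded cubic graph and let $|\delta(Y)|=2$. Define $\Delta_Y$ by keeping $\Delta[Y]$ and fusing the two edges of $\delta(Y)$ into one edge $e_Y$. This is again a bridgeless embedded cubic graph. If $X$ is the complement of $Y$, then $\Delta$ arises from $\Delta_X$ by inserting $\Delta[Y]$ into the edge $e_X$. In particular,
\begin{equation}\label{eq:sum}
\text{if $\Delta_X$ and $\Delta_Y$ are plane, then so is $\Delta$.}
\end{equation}
Call a leg $P$ of a theta $\Theta$ \textit{thin} if it is a single edge, or if there is a set $Z$ such that $|\delta(Z)|=2$, the graph $\Delta_Z$ is plane, and $Z\cap V(\Theta)$ is the interior of $P$. In the latter case $\delta(Z)$ consists of the two end edges of $P$, and we call $Z$ a \textit{witness}.

\begin{proposition}\label{prop:thin}
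Let $g$ be an edge of a bridgeless embedded cubic graph $\Delta$ of positive genus. Then $\Delta$ contains a twisted theta in which $g$ lies on one leg and another leg is thin.
\end{proposition}
\begin{proof}
We use induction on the number of vertices. If there is no edge cut of size two, then $\Delta$ is itself a theta, or it is simple and $3$-connected and Proposition~\ref{prop:chord} applies. So let $X,Y$ be the two sides of such a cut, where $g$ has an end in $X$. Let $g'$ be the edge of $\Delta_X$ that corresponds to $g$. Thus $g'=e_X$ if $g\in\delta(X)$.

If $\Delta_Y$ has positive genus, apply induction to $\Delta_Y$ and $e_Y$. Since $\Delta_X$ has a cycle through $e_X$ and $g'$, we can replace $e_Y$ in the resulting theta by a path through $X$ that contains $g$. The thin leg and its witness are not affected.

If $\Delta_Y$ is plane, then $\Delta_X$ has positive genus by (\ref{eq:sum}). Apply induction to $\Delta_X$ and $g'$. If the resulting theta uses $e_X$, replace this edge by a path through $Y$. The thin leg stays thin. Indeed, if it was $e_X$, then $Y$ is now a witness. If it had a witness $Z$ containing an end of $e_X$, then $Z\cup Y$ is a witness by (\ref{eq:sum}). In all other cases nothing changes.
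\end{proof}

\subsection{Reflection cycles}

From now on labelings take values in $D_6$, and exponents of $r$ lie in $\Z_3$.

\begin{lemma}\label{lem:cycle}
Let $C$ be a directed cycle in an embedded cubic graph. Suppose that at each vertex $v$ of $C$ the third edge, directed towards $v$, has value $r^{a(v)}$. If
\begin{equation}\label{eq:cycle}
\sum_{v\in V(C)}\varepsilon_C(v)\,a(v)=0,
\end{equation}
then the edges of $C$ can be labeled with reflections so that Kirchhoff's law holds at all vertices of~$C$.
\end{lemma}
\begin{proof}
If the edges of $C$ entering and leaving $v$ have values $r^{m}s$ and $r^{m'}s$, then Kirchhoff's law at $v$ says that $m'=m+\varepsilon_C(v)a(v)$. By (\ref{eq:cycle}), this recurrence can be solved around $C$.
\end{proof}

For a vertex set $X$, define a \textit{partial flow on $X$} to be a nowhere-identity labeling of the edges with an end in $X$ that satisfies Kirchhoff's law on $X$ and has rotations on $\delta(X)$. Conjugating all values by $s$ gives another partial flow on $X$, with the values on $\delta(X)$ inverted. As $r$ and $r^{-1}$ are the only nontrivial rotations, we obtain a gluing rule:
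\begin{equation}\label{eq:glue}
\parbox{0.85\textwidth}{if two disjoint sets have partial flows and are joined by at most one edge, then their union has a partial flow.}
\end{equation}

\begin{proposition}\label{prop:partial}
Let $\Gamma=(V,E)$ be an embedded cubic graph with no plane-sided bridge. Then every proper subset $X$ of $V$ has a partial flow.
\end{proposition}
\begin{proof}
The graph $\Gamma$ has no loop, since the other edge at its vertex would be a plane-sided bridge. We use induction on $|X|$, the case $X=\emptyset$ being trivial. If $X=\{v\}$, send $r$ towards $v$ along all three edges. So let $|X|\ge2$. By (\ref{eq:glue}) and induction, we may assume that $\Gamma[X]$ is connected and bridgeless. Then the edges of $\delta(X)$ have distinct ends in $X$. Also $\delta(X)\neq\emptyset$, as $X\ne V$.

We will choose a cycle $C$ in $\Gamma[X]$ and label all other edges with an end in $X$, so that Kirchhoff's law holds on $X\setminus V(C)$, and so that the third edges of $C$ and the edges of $\delta(X)$ carry nontrivial rotations. Moreover, the sum in (\ref{eq:cycle}) will contain two contributions that can independently be made $+1$ or $-1$. Every element of $\Z_3$ has the form $\pm1\pm1$. So (\ref{eq:cycle}) can be satisfied, and Lemma~\ref{lem:cycle} completes the partial flow on $X$.

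\textit{Suppose that $|\delta(X)|\ge2$.} Choose distinct edges $h,h'\in\delta(X)$. By Menger's theorem and since all degrees are at most three, $\Gamma[X]$ has a cycle $C$ through their ends in $X$. Take a partial flow on $X\setminus V(C)$, and give the value $r$, in either direction, to each third edge of $C$ that is still unlabeled. The values on $h$ and $h'$ can be inverted at will, and they give the two contributions.

\textit{Suppose that $\delta(X)=\{h\}$.} Then $h$ is a bridge, so $\Gamma[X]$ has positive genus. Let $u$ be the end of $h$ in $X$. Suppressing $u$ turns $\Gamma[X]$ into a bridgeless cubic graph $\Delta$, in which the two edges at $u$ have become one edge $g$. By Proposition~\ref{prop:thin}, $\Gamma[X]$ contains a twisted theta that consists of a cycle $C$ through $u$ and a thin leg $P$. Let $p,q$ be the ends of $P$. Let $Z$ be a witness for $P$, or $Z=\emptyset$ if $P$ is a single edge.

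If $P$ is a single edge, give it a nontrivial rotation. Otherwise take a partial flow on $Z$. In both cases $a(q)=-a(p)\neq0$. In the second case this follows from Lemma~\ref{lem:plane}, applied to the plane graph $\Delta_Z$ with $e_Z$ subdivided by a vertex $w$. As the theta is twisted, $\varepsilon_C(q)=-\varepsilon_C(p)$. So $p$ and $q$ together contribute
\[
\varepsilon_C(p)a(p)+\varepsilon_C(q)a(q)=2\,\varepsilon_C(p)a(p)\ne0
\]
to (\ref{eq:cycle}). Conjugating the values just assigned by $s$ changes the sign of this contribution. Next take a partial flow on $X\setminus(V(C)\cup Z)$, a set with no edge to $Z$, and give the value $r$ to each third edge of $C$ that is still unlabeled. The edge $h$ gives the second contribution.
\end{proof}

\begin{theorem}\label{thm:pos}
If an embedded graph $\Gamma$ has a bridge, but no plane-sided bridge, then it has a nowhere-identity $D_6$-flow.
\end{theorem}
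\begin{proof}
All degrees in $\Gamma$ are at least two. Replace each vertex, of degree $d$ say, by a small cycle of length $d$ that bounds a face, with one of the old edge ends at each of its vertices. The resulting graph $\Gamma'$ is cubic. It has the same bridges as $\Gamma$, and their sides have the same genera as before. Proposition~\ref{prop:partial} gives partial flows on the two sides of one bridge of $\Gamma'$. By (\ref{eq:glue}), they combine into a nowhere-identity $D_6$-flow on $\Gamma'$.

Consider one of the new cycles. Let $x_1,\dots,x_d$ be the values directed towards it, in cyclic order. Kirchhoff's law at its vertices reads $t_i=t_{i-1}x_i$, where $t_1,\dots,t_d=t_0$ are the values along the cycle. Hence $x_1\cdots x_d=1$, and the flow restricts to a nowhere-identity $D_6$-flow on $\Gamma$.
\end{proof}

\noindent The hypothesis of Theorem~\ref{thm:main} provides a bridge, and so does (\ref{eq:B}). Thus Theorems~\ref{thm:neg} and~\ref{thm:pos} together prove Theorem~\ref{thm:main}.

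\section{Further research}\label{sec:further}

We have not reproved DeVos's theorem for bridgeless graphs, which Theorem~\ref{thm:main} does not need. Our induction would have to treat $X=V$, where there is no boundary edge. The chord then supplies only one adjustable term, and this solves (\ref{eq:cycle}) only if the remaining terms have a nonzero sum.

\begin{question}
Is there an equally elementary proof that every bridgeless embedded graph has a nowhere-identity $D_6$-flow?
\end{question}

\end{document}
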